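\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Open Question}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\PW}{\mathrm{PW}}
\renewcommand{\paragraph}[1]{\vspace{0.2cm}\noindent\textbf{#1} }

\title{On Approximating Cutwidth and Pathwidth by Recursive Ball Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Katzelnick and Schwartz showed that the cutwidth of a graph can be approximated within a factor of $\log^{1+o(1)} n$, and Anand recently improved this to $O(\log n)$. Both algorithms build a carefully ordered partition into many pieces and solve a new linear program on every piece. We give a short proof of the $O(\log n)$ bound that needs neither step. One linear program and one linear system provide a metric and vertex weights, and the graph is then recursively split in two along its sparsest ball. The analysis grows a single ball through all levels of the recursion and evaluates a harmonic sum. The same argument applies to pathwidth.
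\end{abstract}

\section{Introduction}

A graph layout problem asks for an arrangement of the vertices on a line in which the prefixes have small boundaries. Minimum Linear Arrangement (MLA) charges for the sum of these boundaries. Minimum Cutwidth and Minimum Pathwidth charge for the largest one, counted in edges and in vertices respectively.

\paragraph{Recursive Partitioning.}
The classical method, due to Leighton and Rao \cite{LR99}, is to split the graph along a good cut and lay out the two sides one after the other. The usual analysis pays one logarithm for finding the cut and another for the depth of the recursion. The resulting ratio is $O(\log^2 n)$, or $O(\log^{3/2} n)$ with the cuts of Arora, Rao and Vazirani \cite{ARV09}.

\paragraph{Improvements for Min-Sum Objectives.}
For sums, the two logarithms can be merged. Even, Naor, Rao and Schieber \cite{ENRS00}, building on Seymour \cite{Sey95}, approximated MLA within $O(\log n\log\log n)$, and Rao and Richa \cite{RR05} reached $O(\log n)$.

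\paragraph{Min-Max Objectives.}
Comparable bounds for cutwidth and pathwidth came much later. Bansal, Katzelnick and Schwartz \cite{BKS24} obtained the ratio $O(\beta(n)\log n)$, where $\beta(n)=\exp(O(\sqrt{\log\log n}))$, and Anand \cite{Ana26} then obtained $O(\log n)$. Each of these works replaces two-way splitting by a new decomposition procedure. We show that two-way splitting suffices once the vertices carry suitable weights.

\subsection{Our Results}

\paragraph{Minimum Cutwidth.}
Let $G=(V,E)$ be an undirected graph with $n$ vertices. For a bijection $\pi:V\to[n]$, write $S^\pi_r=\{v:\pi(v)\le r\}$, and let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. Put
\[
\CW_\pi(G)=\max_r|\delta(S^\pi_r)|,\qquad \CW(G)=\min_\pi \CW_\pi(G).
\]

\begin{theorem}\label{thm:cw}
A deterministic polynomial-time algorithm finds an ordering $\pi$ with
\[
\CW_\pi(G)\le 48\ln(6n)\cdot\CW(G).
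\]
\end{theorem}

This implies the main result of \cite{BKS24}, their Theorem~1, and matches the ratio of \cite[Theorem~1.1]{Ana26}. What is new here is the simpler algorithm and proof. Both remain valid for nonnegative edge capacities, if every count or sum over edges is weighted by capacity.

\paragraph{Vertex Separation Number and Minimum Pathwidth.}
Let $\partial S$ be the set of vertices of $S$ that have a neighbor outside $S$. Put $\VS_\pi(G)=\max_r|\partial S^\pi_r|$ and $\VS(G)=\min_\pi\VS_\pi(G)$. Kinnersley \cite{Kin92} proved that $\VS(G)$ equals the pathwidth $\PW(G)$, and that an ordering $\pi$ can be converted efficiently into a path decomposition of width at most $\VS_\pi(G)$.

\begin{theorem}\label{thm:pw}
A deterministic polynomial-time algorithm finds an ordering $\pi$ with $\VS_\pi(G)\le 96\ln(6n)\cdot\VS(G)$, and hence a path decomposition of width at most $96\ln(6n)\cdot\PW(G)$.
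\end{theorem}

\subsection{Overview and Our Approach}

The difficulty, as identified in \cite{BKS24}, is that an algorithm may cut off many small pieces, each of them cheaply, while all the cut edges end in the same large remainder.

\paragraph{The Earlier Proofs.}
Both earlier proofs meet this difficulty by constructing an ordered partition in which few edges are cut before any large piece. They solve the LP for MLA again on each piece, and add up the losses over the levels of the recursion. In \cite{BKS24} the partition comes from radius scales, size classes, nets and a randomized cutting lemma. In Anand's Global Carving \cite{Ana26}, the simplest earlier method we know, it comes from repeatedly carving out the ball of largest LP volume. The balls share a radius, which shrinks at a rate proportional to that volume.

\paragraph{Our Approach.}
We compute, once, a metric $d$ and vertex weights $\mu\ge1$ of total at most $2n$, with two properties:
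\begin{itemize}
\item[(i)] the edges at any vertex $u$ have total length $O(\CW(G)\cdot\mu(u))$;
\item[(ii)] a ball of radius $t$ has weight $O(t)$, unless it is a single vertex.
\end{itemize}
Given a metric, (i) tells us which weights to use. Given weights, the flow-metric LP supplies a metric satisfying (ii). Both dependences are linear, so one linear system gives the two properties together.

We then split recursively along the ball that is sparsest with respect to $\mu$. To see why this works, follow the sets $V_0\supset V_1\supset\cdots$ of the recursion that contain a vertex $v$. Assign to the split of $V_i$ the radii between $\mu(V_{i+1})/12$ and $\mu(V_i)/12$. By (ii), the balls of these radii around $v$ were candidates for that split, so if the split was expensive then they have large boundaries. By (i), a growing ball with large boundary gains weight quickly. Different splits use disjoint ranges of radii, and the weight can grow only from $1$ to $2n$. So one logarithm pays for all the splits together.

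This removes the partition theorem on which both earlier proofs rest. There is no order of pieces to maintain, no radius schedule in the algorithm, and no bound on the depth of the recursion to prove. The price is an LP with $n^3$ variables, and the linear system of Lemma~\ref{lem:weights}.

\subsection{Other Related Work}

Several ingredients are borrowed. Our LP is a symmetrized form of the relaxation proposed, but not used for the main theorem, in \cite[Section~6.2]{BKS24}. That relaxation is based on the flow metrics of Bornstein and Vempala \cite{BV04}. Lemma~\ref{lem:ball} is a weighted version of the spreading property shown for it in \cite{BKS24}.

Lemma~\ref{lem:harmonic} is the ball-growing estimate of \cite{LR99}, written as a harmonic sum in the style of \cite{CKR04}. Sharing one logarithm among all levels is familiar from tree embeddings \cite{FRT04,Bar04}. Charikar and Chatziafratis \cite{CC17} charge recursive sparsest cuts to ranges of cluster sizes, for a min-sum objective. For min-max objectives, the idea of spending radius in proportion to volume appears in Global Carving \cite{Ana26}, which is the closest precedent for our ranges of radii. What we add is the choice of weights by a linear system, and the observation that with these weights one ball accounts for an entire branch of the ordinary two-way recursion.

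\subsection{Organization}

Section~\ref{sec:prelim} gives the LP, and Section~\ref{sec:cw} proves Theorem~\ref{thm:cw}. These two sections use no outside result except that linear programs and linear systems can be solved in polynomial time. Section~\ref{sec:pw} treats pathwidth, and Section~\ref{sec:open} poses two questions.

\section{Notation and Preliminaries}\label{sec:prelim}

We assume $E\neq\emptyset$, since otherwise every ordering is optimal. We write $w\sim u$ when $(u,w)\in E$. For $A\subseteq S\subseteq V$, let $\delta_S(A)$ be the set of edges between $A$ and $S\setminus A$. For vertex weights $\mu$, let $\mu(S)=\sum_{u\in S}\mu(u)$.

\paragraph{LP Relaxation for Cutwidth.}
The LP has one semimetric $d_x$ for each vertex $x$, representing the cut of the layout at $x$. (A semimetric is nonnegative, symmetric, zero on the diagonal, and obeys the triangle inequality.)
\begin{align}
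(\mathrm{LP})\qquad\min\quad & C\notag\\
\text{s.t.}\quad & d_x\text{ is a semimetric on }V && \forall x\in V\label{lp:metric}\\
& d_x(y,z)+d_y(x,z)+d_z(x,y)\ge1 && \forall x,y,z\in V\text{ not all equal}\label{lp:triple}\\
& \sum_{(u,w)\in E}d_x(u,w)\le C && \forall x\in V.\label{lp:cost}
\end{align}

\begin{lemma}\label{lem:relax}
The optimum $C$ of $(\mathrm{LP})$ satisfies $0<C\le\CW(G)$.
\end{lemma}

\begin{proof}
The cut semimetric of a set is $1$ on the pairs it separates and $0$ on all other pairs. Take an optimal ordering $\pi$, and let $d_x$ be the average of the cut semimetrics of $S^\pi_{\pi(x)-1}$ and $S^\pi_{\pi(x)}$. Then \eqref{lp:metric} holds, and so does \eqref{lp:cost} with right side $\CW(G)$. If $x,y,z$ are distinct, the middle one contributes $1$ to \eqref{lp:triple}. If, say, $x=y\ne z$, the first two terms contribute $1/2$ each. Hence $C\le\CW(G)$. In any feasible solution, \eqref{lp:triple} gives $d_u(u,w)\ge1/2$ for an edge $(u,w)$, so $C>0$.
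\end{proof}

\section{Approximation for Minimum Cutwidth}\label{sec:cw}

\subsection{The Algorithm}

\begin{enumerate}
\item \textbf{Solve LP.} Find an optimal solution $(C,\{d_x\})$ of $(\mathrm{LP})$.

\item \textbf{Compute weights.} Find $\mu$ and $d$ satisfying the linear equations
\begin{equation}\label{eq:system}
d=\sum_{x\in V}\mu(x)\,d_x,\qquad\qquad \mu(u)=1+\frac1{4C}\sum_{w\sim u}d(u,w)\quad\forall u\in V.
\end{equation}
Let $B(v,t)=\{u\in V:d(v,u)\le t\}$.

\item \textbf{Split recursively,} starting from $S=V$. If $|S|=1$, output its vertex. Otherwise, among the sets $A=B(v,t)\cap S$ with $v\in S$, $t\ge0$ and $A\ne S$, choose one of least \emph{sparsity}
\[
\frac{|\delta_S(A)|}{\min\{\mu(A),\,\mu(S\setminus A)\}}.
\]
Apply this step to $A$ and to $S\setminus A$, and concatenate the two orderings in either order.
\end{enumerate}
Only Step~3 is recursive. The metric and the weights never change.

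\subsection{Weights and Balls}

\begin{lemma}\label{lem:weights}
The system \eqref{eq:system} has a unique solution. It satisfies $\mu(u)\ge1$ for all $u$, and $\mu(V)\le2n$.
\end{lemma}

\begin{proof}
Eliminating $d$ gives $\mu=\mathbf 1+P\mu$, where $P_{ux}=\frac1{4C}\sum_{w\sim u}d_x(u,w)\ge0$. By \eqref{lp:cost}, every column of $P$ sums to at most $1/2$. So $I-P$ is invertible and $\mu=\sum_{j\ge0}P^j\mathbf 1$. The $j$th term is a nonnegative vector whose entries sum to at most $n/2^j$.
\end{proof}

In particular, $d$ is a semimetric.

\begin{lemma}\label{lem:ball}
For all $v\in V$ and $t\ge0$, we have $\mu(B(v,t))\le\max\{\mu(v),\,6t\}$.
\end{lemma}

\begin{proof}
Suppose that $B=B(v,t)$ is not $\{v\}$. Draw $x,y,z$ independently from $B$, with probabilities proportional to $\mu$. For fixed $y$ and $z$, the mean of $d_x(y,z)$ is at most $d(y,z)/\mu(B)$, by the definition of $d$. Moreover $d(y,z)\le 2t$, and $d(y,z)=0$ when $y=z$. Taking expectations in \eqref{lp:triple} and using symmetry,
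\[
\Pr[y\ne z]\;\le\;3\,\mathbb E[d_x(y,z)]\;\le\;\frac{3\,\mathbb E[d(y,z)]}{\mu(B)}\;\le\;\frac{6t}{\mu(B)}\Pr[y\ne z].
\]
As $\Pr[y\ne z]>0$, we get $\mu(B)\le6t$.
\end{proof}

Taking $t=0$ shows that $B(v,0)=\{v\}$, so Step~3 always has a candidate. There are $n-1$ splits, each with at most $n^2$ candidates. The LP and the linear system have polynomial size, so the algorithm runs in polynomial time.

\subsection{Analysis}\label{sec:analysis}

Let $\pi$ be the output and fix a position $r$ with $1\le r<n$. We must bound $|\delta(S^\pi_r)|$.

Consider the two vertices at positions $r$ and $r+1$, and let $v$ be the lighter one, breaking a tie arbitrarily. The sets of the recursion that contain both vertices form a chain $V=V_0\supset V_1\supset\dots\supset V_k$. By the choice of $v$, we have $\mu(v)\le\mu(V_i)/2$ for all $i\le k$. Put $V_{k+1}=\emptyset$ and $t_i=\mu(V_i)/12$, so that $t_0>t_1>\dots>t_{k+1}=0$. Lemma~\ref{lem:ball} gives
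\begin{equation}\label{eq:half}
\mu(B(v,t))\le\mu(V_i)/2\qquad\text{for } i\le k\text{ and }0\le t\le t_i.
\end{equation}
For $t\in[t_{i+1},t_i)$, define
\[
U_t=B(v,t)\cap V_i,\qquad\qquad F_t=\delta_{V_i}(U_t).
\]
As $t$ increases, both the ball and the set $V_i$ can only grow. Thus the sets $U_t$ are nested, and they all contain $v$. The theorem follows from one estimate.

\begin{lemma}\label{lem:harmonic}
$\displaystyle\int_0^{t_0}\frac{|F_t|}{\mu(U_t)}\,dt\le4C\ln(6n)$.
\end{lemma}

\paragraph{Bounding the Overall Cutwidth.}
Let $c_i$ be the number of edges cut when $V_i$ is split, and let $\lambda_i$ be the sparsity of that split. An edge of $\delta(S^\pi_r)$ is cut at the smallest set of the recursion containing both its endpoints. This set occupies an interval of $\pi$, so it covers positions $r$ and $r+1$ and is one of the $V_i$. Hence $|\delta(S_r^\pi)|\le\sum_{i=0}^k c_i$.

Since $V_i\setminus V_{i+1}$ contains a whole side of the split of $V_i$,
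\[
c_i\le\lambda_i\cdot\mu(V_i\setminus V_{i+1})=12\,\lambda_i\,(t_i-t_{i+1}).
\]
For $t\in[t_{i+1},t_i)$, inequality \eqref{eq:half} shows that $U_t$ was a candidate for this split, with sparsity $|F_t|/\mu(U_t)$. So $\lambda_i\le|F_t|/\mu(U_t)$, and Lemmas~\ref{lem:harmonic} and~\ref{lem:relax} give
\[
|\delta(S^\pi_r)|\;\le\;12\sum_{i=0}^k\lambda_i\,(t_i-t_{i+1})\;\le\;12\int_0^{t_0}\frac{|F_t|}{\mu(U_t)}\,dt\;\le\;48\ln(6n)\cdot\CW(G).
\]
This is Theorem~\ref{thm:cw}. It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:harmonic}]
As the sets $U_t$ are nested, we can list the vertices as $u_1,\dots,u_n$ so that every $U_t$ is an initial segment. Let $m_j=\mu(u_1)+\dots+\mu(u_j)$. Since $m_1\ge1$ and $m_n\le2n$, the inequality $1-1/a\le\ln a$ gives
\begin{equation}\label{eq:harmonic}
\sum_{j=1}^n\frac{\mu(u_j)}{m_j}\;\le\;1+\sum_{j=2}^n\ln\frac{m_j}{m_{j-1}}\;\le\;1+\ln(2n)\;\le\;\ln(6n).
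\end{equation}
An edge of $F_t$ joins some $u_j\in U_t$ to a vertex $w$ outside $B(v,t)$. In that case $\mu(U_t)\ge m_j$ and $d(v,u_j)\le t<d(v,w)$. For fixed $j$ and $w$, the last condition confines $t$ to an interval of length at most $d(u_j,w)$. Therefore, by \eqref{eq:system} and \eqref{eq:harmonic},
\[
\int_0^{t_0}\frac{|F_t|}{\mu(U_t)}\,dt\;\le\;\sum_{j=1}^n\sum_{w\sim u_j}\frac{d(u_j,w)}{m_j}\;\le\;4C\sum_{j=1}^n\frac{\mu(u_j)}{m_j}\;\le\;4C\ln(6n).\qedhere
\]
\end{proof}

\section{Approximation for Pathwidth}\label{sec:pw}

To prove Theorem~\ref{thm:pw}, we move the lengths from the edges to the vertices.

\paragraph{LP Relaxation for Vertex Separation Number.}
Keep \eqref{lp:metric} and \eqref{lp:triple}, add variables $\ell_x(u)\ge0$, and replace \eqref{lp:cost} by the following constraints for every $x\in V$:
\[
\ell_x(u)+\ell_x(w)\ge d_x(u,w)\quad\forall(u,w)\in E,\qquad\qquad\sum_{u\in V}\ell_x(u)\le C.
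\]
Given an ordering $\pi$, define $d_x$ as in Lemma~\ref{lem:relax}, and let $\ell_x$ be the average of the indicator functions of $\partial S^\pi_{\pi(x)-1}$ and $\partial S^\pi_{\pi(x)}$. Every edge of $\delta(S)$ has an endpoint in $\partial S$, so this solution is feasible with $C=\VS_\pi(G)$. The optimum therefore satisfies $C\le\VS(G)$, and $C>0$ as before.

\subsection{The Algorithm}

Solve this LP, and then solve $\mu=\mathbf 1+P\mu$ with $P_{ux}=\ell_x(u)/(2C)$. Put $d=\sum_x\mu(x)d_x$ and $\ell=\sum_x\mu(x)\ell_x$. The columns of $P$ again sum to at most $1/2$, so the bounds of Lemmas~\ref{lem:weights} and~\ref{lem:ball} hold with the same proofs. In addition,
\begin{equation}\label{eq:vertex}
\ell(u)\le2C\mu(u)\quad\forall u\in V,\qquad\qquad d(u,w)\le\ell(u)+\ell(w)\quad\forall(u,w)\in E.
\end{equation}

A center $v\in S$ and a radius $t\ge0$ now split a set $S$ into three parts:
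\[
A=\{u\in S:d(v,u)+\ell(u)<t\},\quad A'=\{u\in S:d(v,u)-\ell(u)>t\},\quad X=S\setminus(A\cup A').
\]
No edge joins $A$ to $A'$, by \eqref{eq:vertex} and the triangle inequality. Note that $v\notin A'$. The split is a candidate if $A\ne S$, as happens for $t=0$, and its sparsity is
\[
\frac{|X|}{\min\{\mu(S\setminus A),\,\mu(S\setminus A')\}}.
\]
Each center gives $O(n)$ distinct splits. Starting from $S=V$, the algorithm chooses a sparsest candidate, lists $X$ in any order, and follows it with the recursive orderings of $A$ and $A'$. Sets with at most one vertex are output directly. There are $O(n)$ splits, so the running time is polynomial.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Fix $r$ with $1\le r<n$, and define $v$, $V_i$ and $t_i$ as in Section~\ref{sec:analysis}. Then \eqref{eq:half} holds. Let $X_i$ be the separator chosen for $V_i$, and let $\lambda_i$ be the sparsity of that split.

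Suppose that $u\in S^\pi_r$ has a neighbor $w\notin S^\pi_r$. As before, the smallest set of the recursion containing $u$ and $w$ is some $V_i$. No edge joins the two sides of its split, so $u$ or $w$ lies in $X_i$. Since $X_i$ is listed first in $V_i$ and $u$ precedes $w$, we have $u\in X_i$. Hence $|\partial S^\pi_r|\le\sum_{i=0}^k|X_i|$. Also $|X_i|\le12\lambda_i(t_i-t_{i+1})$, because $V_{i+1}$ is either empty or a side of the split.

For $t\in[t_{i+1},t_i)$, consider the split of $V_i$ with center $v$ and radius $t$. Call its sides $A_t,A'_t$ and its separator $Y_t$, and let $U_t=V_i\setminus A'_t$. Since $A_t\subseteq B(v,t)$, inequality \eqref{eq:half} gives $\mu(V_i\setminus A_t)\ge\mu(V_i)/2\ge\mu(U_t)/2$. So this split was a candidate, and $\lambda_i\le2|Y_t|/\mu(U_t)$.

The sets $U_t$ are again nested, so we may define $u_j$ and $m_j$ as in Lemma~\ref{lem:harmonic}. If $u_j\in Y_t$, then $\mu(U_t)\ge m_j$ and $|t-d(v,u_j)|\le\ell(u_j)$. By \eqref{eq:vertex} and \eqref{eq:harmonic},
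\[
|\partial S^\pi_r|\;\le\;24\int_0^{t_0}\frac{|Y_t|}{\mu(U_t)}\,dt\;\le\;24\sum_{j=1}^n\frac{2\ell(u_j)}{m_j}\;\le\;96\,C\ln(6n)\;\le\;96\ln(6n)\cdot\VS(G).\qedhere
\]
\end{proof}

\section{Open Problems and New Directions}\label{sec:open}

The earlier decompositions have further consequences that we have not reproved. These include the simultaneous guarantee for cutwidth and MLA in \cite{BKS24}, and the bounds for layouts of directed acyclic graphs in \cite{Ana26}.

\begin{question}
Do these results also follow from two-way splitting with a fixed metric and fixed weights?
\end{question}

Step~2 only forms a nonnegative combination of the $d_x$. So if each $d_x$ is an $\ell_2^2$ metric, as in the SDP proposed in \cite{BKS24}, then $d$ is one as well.

\begin{question}
Can an $\ell_2^2$ metric with properties (i) and (ii) be rounded to give an $o(\log n)$ approximation for cutwidth?
\end{question}

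\end{document}
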